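\documentclass[aps,prl,twocolumn,nofootinbib,nobibnotes]{revtex4}

\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}

\begin{document}

\title{How far can quantum corrections move maximal lepton mixing?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive exact bounds on the deviation from maximal $\nu_\mu$-$\nu_\tau$
mixing caused by renormalization group running, valid for three flavours and
arbitrary CP phases. For $\mu$-$\tau$ symmetric models we obtain sharp upper
and lower limits in terms of low-energy masses. In the MSSM with normal mass
ordering, any model with maximal mixing at the see-saw scale gives
$\sin^2\theta_{23}>0.488$, whatever the mass scale and $\tan\beta$. The second
octant is guaranteed for $m_1<0.083$~eV, but not for $m_1>0.086$~eV. We compare
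these bounds to the reach of long-baseline experiments.
\end{abstract}

\maketitle

Whether the atmospheric mixing angle is maximal is still unknown. The other two
lepton mixing angles are now measured at the percent level, but a recent global
fit allows $0.441\le\sin^2\theta_{23}\le0.581$ at $3\sigma$, with the best fit
at $0.480$ and a preference for normal mass ordering~\cite{NuFit}. Another fit
favors the second octant~\cite{Valencia}. The value $\theta_{23}=\pi/4$ is
singled out by symmetries that exchange $\nu_\mu$ and $\nu_\tau$, in particular
by $\mu$-$\tau$ reflection~\cite{Babu,Harrison,Grimus}. These symmetries
usually hold at a high scale $\Lambda$ and are broken by the charged lepton
Yukawa couplings. To test them, one has to know which deviations the
renormalization group (RG) running can produce and which it cannot.

Antusch, Huber, Kersten, Schwetz and Winter~\cite{AHKSW} compared theoretical
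expectations for the deviation to the potential of long-baseline experiments.
Their best setup excludes maximal mixing at 90\% CL for
$|0.5-\sin^2\theta_{23}|\ge0.02$. From the running in the MSSM with
$\theta_{13}=0$, they concluded that quantum corrections are likely to be
observable. Newer simulations give a similar reach: DUNE and T2HK together
would establish $\sin^2\theta_{23}\simeq0.473$ as non-maximal at $3\sigma$,
with less sensitivity in the second octant~\cite{Agarwalla}. We compute no new
sensitivities and use $0.02$ as a benchmark. Our aim is to replace the
theoretical estimate by bounds that hold throughout parameter space.

The running of $\theta_{23}$ has been studied mainly through differential
equations~\cite{Casas,AKLR}, their first-order
solutions~\cite{Zhou,Zhang,Pegu}, and numerical
analyses~\cite{Luo,Huang,Borah}. In this way it was found that normal ordering
leads to the second octant in the MSSM~\cite{AKLR,Luo,Zhou,Huang}. Exact
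solutions are known for two flavours~\cite{Haba,Kuo}. For three flavours there
are RG invariants~\cite{Chang}, and exact constraints on a rescaled
permutation-symmetric mass matrix, which were evaluated numerically and in
limiting cases in~\cite{Chamoun}. To our knowledge, the three-flavour bounds
below are new, as is the mass threshold at which the octant rule breaks down.

Let $M$ be the Majorana mass matrix at low energy in the flavour basis, with
$U^TMU=\diag(m_1,m_2,m_3)$ and $U$ in the standard parameterization. Below the
see-saw scale, the running amounts to a rescaling~\cite{Ellis},
\be\label{eq:K}
 M_\Lambda\propto KMK,\qquad K=\diag(k_e,k_\mu,k_\tau),
\ee
with $k_\alpha>0$. In the MSSM this form holds to all loop orders, since only
wave functions are renormalized~\cite{Grisaru} and the renormalizable
couplings conserve each lepton flavour. In the Standard Model it holds at one
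loop. We define $a=\ln(k_\tau/k_\mu)$. At one loop,
\be
 a=\frac{c}{16\pi^2}\int (y_\tau^2-y_\mu^2)\,dt ,
\ee
where $t$ is the logarithm of the scale, $c=1$ in the MSSM and $c=-3/2$ in the
Standard Model~\cite{AKLR}. Constant couplings and $\int dt\approx30$ give the
rough values $a\approx2\cdot10^{-5}\tan^2\beta$ and $a\approx-3\cdot10^{-5}$,
respectively. Our bounds are stated in terms of $a\neq0$ and follow from
Eq.~\eqref{eq:K} without any expansion. Unless indicated otherwise, masses and
angles refer to low energy. For numbers we use $s_{13}^2=0.0224$,
$\Delta m^2_{21}=7.45\cdot10^{-5}\,\mathrm{eV}^2$ and
$\Delta m^2_{31}=2.514\cdot10^{-3}\,\mathrm{eV}^2$~\cite{NuFit}.

We obtain three results. First, let $M_\Lambda$ have a $\mu$-$\tau$
permutation or reflection symmetry. For normal ordering,
\be\label{eq:sym}
 \eta\le\frac{2\sin^2\theta_{23}-1}{\tanh a}\le\frac1\eta,
 \qquad \eta=\frac{m_3-m_2}{m_3+m_2}.
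\ee
For inverted ordering the same holds with $a\to-a$ and
$\eta=(m_1-m_3)/(m_1+m_3)$. There is no restriction on $\theta_{12}$,
$\theta_{13}$, the phases, the mass scale or $K$. Thus a deviation cannot be
avoided, and its sign is fixed.

The other two results assume no symmetry. We take normal ordering and neglect
$y_e$ and $y_\mu$, so that $K=\diag(1,1,e^a)$. We require only that the mixing
be maximal at $\Lambda$, meaning that the heaviest state $w$ of $M_\Lambda$
has $|w_\mu|=|w_\tau|\neq0$. The second result is the window
\begin{multline}\label{eq:window}
 \Big|\cot\theta_{23}-|\cosh a-C\sinh a|\,\Big|\\
 \le S\,|\sinh a|\,\sqrt{1+s_{13}^2\cot^2\theta_{23}}\;,
\end{multline}
where
\be\label{eq:CS}
 C=\frac{\bar m^2+m_2^2}{\bar m^2-m_2^2},\qquad
 S=\frac{2\bar m\,m_2}{\bar m^2-m_2^2},
\ee
and $\bar m$ is any number with $m_2<\bar m\le m_3e^{2a|U_{\tau3}|^2}$. For
$a>0$ one can simply take $\bar m=m_3$. The window is a consequence of an
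exact formula, Eq.~\eqref{eq:exact} below.

The third result does not depend on the size of $a$. For every $a>0$, and
hence for every $\tan\beta$ and $\Lambda$,
\be\label{eq:floor}
 \sin^2\theta_{23}>1-\frac{1}{2c_{13}^2}=0.4885 .
\ee
Moreover, for $s_{13}^2\le0.1$,
\be\label{eq:octant}
 2\,m_2m_3\,s_{13}<\Delta m^2_{32}
 \quad\Longrightarrow\quad \theta_{23}>\pi/4 .
\ee
The condition is met for $m_1<0.083$~eV, i.e.\ for $\sum m_i<0.26$~eV. It is
nearly optimal: if $2m_1m_3s_{13}>\Delta m^2_{31}$, which is the case for
$m_1>0.086$~eV, suitable phases and a small $a>0$ lead to the first octant.

\begin{table}
\centering
\begin{tabular}{cc@{\hspace{5mm}}c@{\hspace{5mm}}c}
\hline
$a$ & $m_1$ [eV] & $\mu$-$\tau$ symmetry & Any model\\
\hline
0.02 & 0    & 0.007 .. 0.015 & 0.006 .. 0.015\\
     & 0.03 & 0.003 .. 0.033 & 0.002 .. 0.035\\
     & 0.06 & 0.001 .. 0.079 & 0.0007 .. 0.086\\
\hline
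0.05 & 0    & 0.017 .. 0.036 & 0.017 .. 0.037\\
     & 0.03 & 0.007 .. 0.083 & 0.006 .. 0.089\\
     & 0.06 & 0.003 .. 0.198 & 0.001 .. 0.233\\
\hline
\end{tabular}
\caption{\label{tab:windows}
Bounds on $\sin^2\theta_{23}-0.5$ for normal ordering and maximal mixing at
$\Lambda$, valid for all phases and rounded outwards. The two values of $a$
correspond roughly to $\tan\beta=30$ and $50$. The third column is
Eq.~\eqref{eq:sym}. The last one is Eq.~\eqref{eq:window} with $\bar m=m_3$
and with $\cot\theta_{23}$ replaced by $1$ under the square root, as permitted
by Eq.~\eqref{eq:octant}.}
\end{table}

The bounds are evaluated in Tab.~\ref{tab:windows}, which shows that the
symmetric and the general case differ little. They become narrow for light
neutrinos. The $\Lambda$CDM limit $\sum m_i<0.064$~eV~\cite{DESI} implies
$m_1<0.005$~eV, and Eq.~\eqref{eq:sym} then confines
$\sin^2\theta_{23}-0.5$ between $0.33\tanh a$ and $0.75\tanh a$. The benchmark
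deviation is therefore guaranteed for $a>0.06$ and impossible for $a<0.026$.
For such masses, the observable corrections expected in~\cite{AHKSW} require
$\tan\beta\gtrsim35$. Conversely, a measured deviation bounds the masses from
below: $\sin^2\theta_{23}=0.55$ with $a\le0.05$ requires
$\sum m_i>0.085$~eV in a symmetric model. In the Standard Model the deviation
stays below $2\cdot10^{-4}$ for $m_1\le0.06$~eV. The best fit $0.480$
of~\cite{NuFit} violates Eq.~\eqref{eq:floor}, although the present errors are
too large to make this significant.

Let us now derive these results. The columns $u_j$ of $U$ satisfy
$Mu_j=m_ju_j^*$. Suppose that $JMJw=\hat m\,w^*$ for a positive diagonal
matrix $J$ and some $\hat m\ge0$. Define $x=Jw$ and $y=J^{-1}w$, with
components $x_j=u_j^\dagger x$ and $y_j=u_j^\dagger y$ in the mass basis. Then
$Mx=\hat m\,y^*$, and multiplication by $u_j^T$ gives
$m_jx_j=\hat m\,y_j^*$. Hence
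\be\label{eq:key}
 m_j|x_j|=\hat m\,|y_j|,\qquad j=1,2,3 .
\ee
The Majorana phases have dropped out of these relations. No other information
is lost, since Eq.~\eqref{eq:key} implies $m_jx_j=\hat m\,y_j^*$ after a
suitable rephasing of the $u_j$.

We begin with the symmetric case. Here $X^TM_\Lambda X=M_\Lambda$ or
$M_\Lambda^*$, where $X$ exchanges $\mu$ and $\tau$, possibly with additional
phases. Since $X^{-1}KX=\diag(k_e,k_\tau,k_\mu)$, Eq.~\eqref{eq:K} turns this
into
\be
 JMJ=X^TMX \quad\text{or}\quad (X^TMX)^* ,
\ee
with $J=\diag(1,e^{-a},e^{a})$. The right-hand side is the mirror image of
$M$ and has the same masses. We can thus apply Eq.~\eqref{eq:key} with
$\hat m=m_3$ and $w=X^\dagger u_3$ or its complex conjugate. The flavour
components of $w$ have the moduli $(s_{13},c_{13}c_{23},c_{13}s_{23})$. With
$d=2s_{23}^2-1$, we find
\begin{align}
 |x|^2&=s_{13}^2+c_{13}^2(\cosh2a+d\sinh2a),\\
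 |y|^2&=s_{13}^2+c_{13}^2(\cosh2a-d\sinh2a).
\end{align}
The triangle inequality gives
$|x_3|\le s_{13}^2+c_{13}^2\sqrt{1-d^2}\cosh a$, and convexity of the square
then yields
\be
 |x_3|^2\le h^2\equiv s_{13}^2+c_{13}^2(1-d^2)\cosh^2a .
\ee
For normal ordering, set $\rho=m_2/m_3$. According to Eq.~\eqref{eq:key},
$|y_3|=|x_3|$ and $|y_j|\le\rho|x_j|$ for $j=1,2$. Therefore
\be\label{eq:xy}
 |y|^2-\rho^2|x|^2\le(1-\rho^2)|x_3|^2\le(1-\rho^2)h^2 .
\ee
Both $|x|^2-h^2$ and $|y|^2-h^2$ are perfect squares, namely
$c_{13}^2(d\cosh a\pm\sinh a)^2$. Thus $\theta_{13}$ cancels, and
Eq.~\eqref{eq:xy} becomes
\be\label{eq:ratio}
 |d-\tanh a|\le\rho\,|d+\tanh a| ,
\ee
which is equivalent to Eq.~\eqref{eq:sym}. For inverted ordering, $x$ and $y$
exchange their roles and $\rho=m_3/m_1$. If $m_3=0$, then $x_1=x_2=0$, so that
$|x|^2\le h^2$ and $d=-\tanh a$, as claimed.

All the inequalities become equalities if $M_\Lambda$ is real and $\nu_e$
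decouples with mass $m_1$, which is the solvable two-flavour
case~\cite{Haba,Kuo}. The two relative CP parities of $\nu_2$ and $\nu_3$ give
the two ends of Eq.~\eqref{eq:sym}, as long as these lie in the physical
range. In this sense the bound is sharp: it cannot be improved in terms of $a$
and $m_2/m_3$.

Next, we drop the symmetry and take $J=K=\diag(1,1,e^a)$. Now $w$ is the
heaviest state of $KMK$ and $\hat m$ is its mass. We proceed as for the secular
equation of a low-rank perturbation~\cite{Golub}. The vector $x-y$ has only a
$\tau$ component, so that
\be
 x_j-y_j=2\sinh a\;w_\tau U_{\tau j}^* .
\ee
This is nonzero, since none of the $U_{\tau j}$ vanishes~\cite{NuFit}. By
Eq.~\eqref{eq:key}, $x_j\neq0$, and $z_j=y_j/x_j$ satisfies $z_j\neq1$ and
$|z_j|=m_j/\hat m$. With $g_j=(1+z_j)/(1-z_j)$ we have
$x_j+y_j=g_j(x_j-y_j)$. Since $x+y=2(w_e,w_\mu,w_\tau\cosh a)$, this reads in
the flavour basis
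\begin{align}
 \coth a&=\sum_{j=1}^3|U_{\tau j}|^2g_j ,\label{eq:secular}\\
 \frac{w_\alpha}{w_\tau}&=\sinh a\sum_{j=1}^3U_{\alpha j}U_{\tau j}^*\,g_j ,
 \quad\alpha=e,\mu .\label{eq:w}
\end{align}
Eliminating $g_3$ from the equation for $w_\mu$, we arrive at
\be\label{eq:exact}
 \frac{\tan\theta_{23}(\Lambda)}{\tan\theta_{23}}
 =\big|\cosh a-(\omega_1g_1+\omega_2g_2)\sinh a\big| .
\ee
The weights
$\omega_j=|U_{\tau j}|^2-U_{\mu j}U_{\tau j}^*U_{\tau3}/U_{\mu3}$ are
\be
 \omega_1=1-\omega_2=s_{12}^2-s_{12}c_{12}s_{13}\cot\theta_{23}\,e^{-i\delta}.
\ee
Their moduli are $s_{12}|U_{\tau1}|/s_{23}$ and $c_{12}|U_{\tau2}|/s_{23}$,
and the Cauchy--Schwarz inequality gives
\be\label{eq:N}
 |\omega_1|+|\omega_2|\le\sqrt{1+s_{13}^2\cot^2\theta_{23}} .
\ee
For $\hat m>m_2$, the numbers $g_1$ and $g_2$ lie on circles,
\be\label{eq:circle}
 g_j=C_j+S_je^{i\psi_j},
\ee
where $C_j$ and $S_j$ are given by Eq.~\eqref{eq:CS} with $\bar m\to\hat m$
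and $m_2\to m_j$.

The angles $\psi_1$ and $\psi_2$ take the place of the Majorana phases. For
$0<\tanh a<\eta$, all their values occur. To see this, fix $\psi_{1,2}$ and
let Eq.~\eqref{eq:secular} define $g_3$ as a function of $\hat m\ge m_3$.
Since $\re g_{1,2}\le1/\eta<\coth a$, we have $\re g_3>0$ and $|z_3|<1$. Thus
$\hat m|z_3|$ is smaller than $m_3$ at $\hat m=m_3$. It grows without bound
for $\hat m\to\infty$, where $g_{1,2}\to1$ and $g_3$ tends to a limit above
$1$. Hence $\hat m|z_3|=m_3$ has a solution $\hat m>m_3$. The vector defined
by Eq.~\eqref{eq:w} then satisfies Eq.~\eqref{eq:key}, so it is a mass
eigenstate for suitable Majorana phases. It is the heaviest one, because the
second singular value of $KMK$ is at most $e^{2a}m_2<m_3$.

It remains to locate $\hat m$. Let $P=\diag(0,0,1)$ and
$M(s)=e^{sP}Me^{sP}$, and let $f(s)=\ln\|M(s)\|$ be the logarithm of the
largest mass. The matrix $M(s)$ is entire in $s$, and its norm does not depend
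on $\im s$. By Hadamard's three-lines theorem, $f$ is convex on the real axis.
Let $v$ be a normalized heaviest state at $s_0$ and $q(s_0)=|v_\tau|^2$.
Inserting $\xi=e^{-(s-s_0)P}v$ into
$\|M(s)\|\ge|\xi^TM(s)\xi|/|\xi|^2$ gives
\be
 f(s)\ge f(s_0)-\ln\big[1-q(s_0)+q(s_0)e^{-2(s-s_0)}\big],
\ee
with equality at $s=s_0$. Hence $2q(s_0)$ is the slope of a supporting line of
$f$. We conclude that $q(s)$ never decreases, even across level crossings, and
that
\be\label{eq:mhat}
 2a\,|U_{\tau3}|^2\le\ln(\hat m/m_3)\le2a\,q(a) .
\ee
In particular $\hat m\ge\bar m$, so that $|z_{1,2}|\le m_2/\bar m$, which
means $|g_{1,2}-C|\le S$. Setting $\theta_{23}(\Lambda)=\pi/4$ in
Eq.~\eqref{eq:exact} and using $\omega_1+\omega_2=1$ and Eq.~\eqref{eq:N}, we
obtain Eq.~\eqref{eq:window}.

For the third result we also need the local form of the running. The map
$T\xi=(M\xi)^*$ is real-linear and symmetric with respect to
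$\re\xi^\dagger\xi'$. It has the eigenvectors $u_j$ and $iu_j$ with
eigenvalues $m_j$ and $-m_j$. If $M'=H^TM+MH$ with Hermitian $H$, then
$T'=HT+TH$. As long as $m_3>m_2$, perturbation theory for $T$ gives the known
equations~\cite{Casas,AKLR}
\begin{align}
 (\ln m_j)'&=2\,u_j^\dagger Hu_j ,\label{eq:mdot}\\
 u_3'&=\sum_{j=1,2}u_j\big(R_j\,\re p_j+iR_j^{-1}\,\im p_j\big),
 \label{eq:udot}
\end{align}
with $p_j=u_j^\dagger Hu_3$ and $R_j=(m_3+m_j)/(m_3-m_j)$. Here and in the
following derivations, masses and angles are running quantities, and a
subscript $0$ denotes low energy. At crossings of $m_1$ and $m_2$,
Eq.~\eqref{eq:mdot} holds for one-sided derivatives with a suitable choice of
$u_{1,2}$.

For $H=P$, the bracket in Eq.~\eqref{eq:udot} equals $p_jg_j$, where $g_j$ is
given by Eq.~\eqref{eq:circle} with $\hat m=m_3$ and
$e^{i\psi_j}=p_j^*/p_j$. With $\zeta=1-2q$ and $\re g_j\ge\eta$, it follows
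that
\begin{align}
 \zeta'&=-4q\sum_{j=1,2}|U_{\tau j}|^2\,\re g_j\le-\eta\,(1-\zeta^2),
 \label{eq:zdot}\\
 (\ln\tan\theta_{23})'&=-\re(\omega_1g_1+\omega_2g_2).\label{eq:tdot}
\end{align}
By Eq.~\eqref{eq:zdot}, $q$ increases strictly at $s=0$, and we have seen that
it never decreases afterwards. Maximal mixing at $\Lambda$ implies
$q(a)\le1/2$. For $a>0$, the low-energy value $q_0=c_{13}^2c_{23}^2$ is
therefore smaller than $1/2$, which is Eq.~\eqref{eq:floor}.

To prove Eq.~\eqref{eq:octant}, assume that its condition holds and that
$\theta_{23,0}\le\pi/4$. Then $0\le\zeta\le\zeta_0\le s_{13,0}^2$ for
$0\le s\le a$. At any point where $\theta_{23}=\pi/4$, we have
$s_{13}^2=\zeta$. There, Eqs.~\eqref{eq:N} and~\eqref{eq:tdot} give
\be
 (\ln\tan\theta_{23})'\le-C_2+S_2\sqrt{1+\zeta} .
\ee
Since $C_2/S_2=(1+\eta^2)/(1-\eta^2)$, the right-hand side is negative if
\be\label{eq:Phi}
 \eta^2>\Phi(\zeta)\equiv\frac{\sqrt{1+\zeta}-1}{\sqrt{1+\zeta}+1} .
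\ee
Because $C_2^2=1+S_2^2$, the condition in Eq.~\eqref{eq:octant} is equivalent
to $\eta_0^2>\Phi(s_{13,0}^2)$. Hence Eq.~\eqref{eq:Phi} holds at $s=0$, and we
have to show that the running preserves it. From Eq.~\eqref{eq:mdot} and
$|U_{\tau2}|^2\le1-q$ we get $(\ln\rho)'\le2\zeta$, and thus
$(\eta^2)'\ge-2\eta\zeta(1-\eta^2)$. Together with Eq.~\eqref{eq:zdot}, this
yields
\be\label{eq:mono}
 (\eta^2-\zeta^2)'\ge2\eta\zeta\,(\eta^2-\zeta^2) .
\ee
For $0\le\zeta\le0.1$ one has $\Phi'>0.22>2\zeta$, so that
$\Phi(\zeta)-\zeta^2$ is increasing and non-negative. Hence $\eta^2-\zeta^2$
starts out positive and, by Eq.~\eqref{eq:mono}, does not decrease. This also
excludes a crossing of $m_2$ and $m_3$. Consequently,
\be
 \eta^2-\zeta^2\ge\eta_0^2-\zeta_0^2>\Phi(\zeta_0)-\zeta_0^2
 \ge\Phi(\zeta)-\zeta^2 ,
\ee
and Eq.~\eqref{eq:Phi} holds for all $s\le a$. The angle $\theta_{23}$ is thus
strictly decreasing whenever it equals $\pi/4$. Starting at or below $\pi/4$,
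it cannot be maximal at $s=a>0$, which contradicts our assumption.

The rule does fail for heavier neutrinos. At $\theta_{23}=\pi/4$, the
difference $|U_{\tau1}|/s_{12}-|U_{\tau2}|/c_{12}$ changes sign between
$\delta=0$ and $\delta=\pi$. Where it vanishes, Eq.~\eqref{eq:N} is saturated.
We take this $\delta$ and choose the Majorana phases to minimize each
$\re\omega_jg_j$. As the circle of $g_2$ encloses that of $g_1$,
\be
 (\ln\tan\theta_{23})'\ge-C_1+S_1\sqrt{1+s_{13}^2} ,
\ee
which is positive for $2m_1m_3s_{13}>\Delta m^2_{31}$. By continuity, a
low-energy angle slightly below $\pi/4$ then becomes maximal at some small
$a>0$. The effect disappears for $\theta_{13}=0$, and Eq.~\eqref{eq:sym}
forbids it in $\mu$-$\tau$ symmetric models.

Finally, we consider neutrino Yukawa couplings above the see-saw scale, which
were neglected in the estimate of~\cite{AHKSW}. In the MSSM at one loop, with
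tree-level matching at the thresholds, the light neutrino mass matrix runs
with $H=(Y_e^\dagger Y_e+Y_\nu^\dagger Y_\nu)/16\pi^2$ up to an overall
factor. In addition, $Y_e'$ contains the term
$Y_eY_\nu^\dagger Y_\nu/16\pi^2$~\cite{AKLRS}. Here $Y_\nu$ includes only the
singlets that have not decoupled. Let $y_\nu$ be its largest singular value
and $b=\int y_\nu^2\,dt/16\pi^2$. For normal ordering, maximal mixing at
$\Lambda$ then implies the low-energy bound
\be\label{eq:nu}
 c_{13}^2c_{23}^2-\frac12\le\frac{b}{1-(m_2/m_3)\,e^{2(a+b)}} ,
\ee
provided that the denominator is positive.

To show this, let $\gamma=\arccos|U_{\tau3}|$ be the angle between $u_3$ and
the $\tau$ direction. By Eq.~\eqref{eq:zdot}, the $y_\tau$ term can only
decrease $\gamma$. For a unit vector $\xi$, the part of
$Y_\nu^\dagger Y_\nu\xi$ orthogonal to $\xi$ has norm at most $y_\nu^2/2$.
The $Y_\nu$ terms therefore rotate the $\tau$ direction at a rate of at most
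$y_\nu^2/32\pi^2$. By Eq.~\eqref{eq:udot}, they rotate $u_3$ at a rate of at
most $1/\eta$ times this value. Now $(1+1/\eta)/2=1/(1-\rho)$, and
Eq.~\eqref{eq:mdot} gives $\rho\le\rho_0e^{2(a+b)}$. Hence
$\gamma(\Lambda)-\gamma_0$ is bounded by the right-hand side of
Eq.~\eqref{eq:nu}. The claim follows from $\gamma(\Lambda)\ge\pi/4$ and
$\cos^2\gamma_0-1/2\le\max(0,\pi/4-\gamma_0)$. For $m_1<0.005$~eV and
$a+b\le0.1$, reaching $\sin^2\theta_{23}=0.48$ requires
$\int y_\nu^2\,dt\gtrsim1$, and reaching $0.45$ requires
$\int y_\nu^2\,dt\gtrsim4.5$.

In summary, we have bounded the radiative deviation from maximal atmospheric
mixing from both sides, without expanding in the running, in $\theta_{13}$ or
in mass ratios. The bounds show for which masses and couplings a deviation
within experimental reach is guaranteed, and for which it is impossible. For
inverted ordering we have given them only in the symmetric case, and we have
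not included finite threshold corrections unless they have the form of
Eq.~\eqref{eq:K}. If normal ordering is confirmed and $\sin^2\theta_{23}$ is
found below $0.488$, no choice of masses, phases or $\tan\beta$ can attribute
the result to the running of a maximal angle in the MSSM. One would then need
neutrino Yukawa couplings satisfying Eq.~\eqref{eq:nu}, another source of
flavour violation, or a model in which the mixing is not maximal to begin
with.

\end{document}
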